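\documentclass[11pt, letterpaper, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[nospace]{cite}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\def\Pr{{\mathrm{Pr}}}
\newcommand{\CP}{\mathrm{C}(P)}
\newcommand{\VP}{\mathrm{V}(P)}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}

\begin{document}
\title{An Elementary Proof of the Third-Order Converse for the AWGN Channel with Feedback under a Peak Power Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fong and Tan proved that, under a peak power constraint and at any fixed average error probability, feedback leaves the first three terms of the asymptotic expansion for the additive white Gaussian noise (AWGN) channel unchanged. This paper gives a short proof of their converse from first principles. We show that once three symbols are appended to each codeword, the information density is stochastically dominated by a Gaussian random variable whose variance is exactly the blocklength times the dispersion. The comparison has no error term, so the proof needs no central limit theorem of any kind. It also needs no moment generating functions. The resulting bound holds at every blocklength and has an explicit constant.
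\end{abstract}

\begin{IEEEkeywords}
AWGN channel, Feedback, Peak power constraint, Third-order asymptotics, Stochastic domination
\end{IEEEkeywords}

\section{Introduction}\label{secIntro}
An additive white Gaussian noise (AWGN) channel adds an independent standard Gaussian variable $Z_k$ to each of its inputs $X_1,\ldots,X_n$. Under a peak power constraint, the energy $\sum_{k=1}^n X_k^2$ may not exceed $nP$, where $P>0$ is given. Write $M^*(n,\varepsilon,P)$ for the size of the largest code that meets this constraint with average error probability at most $\varepsilon\in(0,1)$. Its growth is governed by the \emph{capacity} \cite{Sha48} and the \emph{dispersion},
\begin{equation}
\CP\triangleq\frac12\log(1+P)
\qquad\text{and}\qquad
\VP\triangleq\frac{P(P+2)}{2(1+P)^2}. \label{defCV}
\end{equation}
More precisely, the results of Hayashi \cite{Hay09}, Polyanskiy-Poor-Verd\'u \cite{PPV10} and Tan-Tomamichel \cite{TT15} give
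\begin{equation}
\log M^*(n,\varepsilon,P)=n\CP+\sqrt{n\VP}\,\Phi^{-1}(\varepsilon)+\frac12\log n+O(1), \label{expansion}
\end{equation}
where $\Phi$ is the standard Gaussian distribution function.

With \emph{feedback}, the encoder sees all earlier outputs before it chooses the next input. Shannon \cite{Sha56} showed that this cannot raise the capacity of a memoryless channel. Fong and Tan \cite[Theorem~1]{FT14} proved much more for the AWGN channel: the largest size $M^*_{\mathrm{fb}}(n,\varepsilon,P)$ of a feedback code also obeys \eqref{expansion}. Their converse is the subject of this paper.

\subsection{Main Contributions}
We give a simpler proof of the full statement of \cite[Theorem~1]{FT14}. The original proof has three stages. It bounds the code size in terms of the information density, using properties of binary hypothesis tests. It then identifies the distribution of the information density by computing a moment generating function recursively and invoking the uniqueness theorem for such functions. Finally, it applies the Berry-Ess\'een theorem, together with a third-moment estimate and a Taylor expansion of $\Phi^{-1}$.

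For the first stage we use a standard direct argument. The real savings are in the other two.
\begin{enumerate}
\item \emph{No moment generating functions.} The first symbol is sent before any feedback arrives, so the energy left for the remaining symbols is deterministic given the message. Induction and spherical symmetry then remove the feedback, and no integral has to be evaluated (Lemma~\ref{lemmaSymmetry}).
\item \emph{No normal approximation.} We place all the energy on one coordinate, whereas \cite{FT14} spreads it evenly to obtain a sum of identically distributed terms. This leaves one Gaussian variable and one central chi-square variable. A single derivative shows that the latter can be replaced by a Gaussian variable at the price of two extra channel uses (Lemma~\ref{lemmaChiSquare}).
\end{enumerate}
The proof invokes no result from the literature beyond basic properties of the Gaussian distribution and the formula for the chi-square density. It treats all $n\ge1$ at once, and it gives the constant term of the converse in closed form.

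\subsection{Related Work}
The closest work is \cite{FT14}. Both the theorem and the insight that feedback does not change the distribution of the information density are taken from there, and Lemma~\ref{lemmaSymmetry} is a two-dimensional version of that insight with a different proof. The later treatments known to us retain the original tools. Truong-Fong-Tan \cite{TFT15} start from the non-asymptotic bound of \cite{FT14} and apply the Berry-Ess\'een theorem to it. Fong and Tan \cite{FT17} obtain the second-order term for parallel Gaussian channels with feedback from Curtiss' theorem on moment generating functions and the central limit theorem. Parallel channels, which are also the subject of an auxiliary result in \cite{FT14}, are not considered here.

Several of our ingredients are classical. Appending a symbol to equalize the energies and rotating a codeword onto an axis both go back to Shannon \cite{Sha59}; see also \cite[Lemma~39]{PPV10}. The bound \eqref{spectrumBound} is the information spectrum converse of Verd\'u-Han \cite{VH94} and Hayashi-Nagaoka \cite{HN03}, used with the same Gaussian output distribution as in \cite{PPV10,FT14}. Pinsker \cite{Pin68} related the error probability of feedback codes at rates below capacity to the lower bounds of \cite{Sha59}. We have not examined his proofs, and we claim no priority for the use of symmetry in the presence of feedback. The Gaussianity of the first coordinate in Lemma~\ref{lemmaSymmetry} is also familiar from work on fully adaptive composition in differential privacy \cite{ST22,KTH22}.

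Gaussian bounds on chi-square and gamma distribution functions have been given by Wallace \cite{Wal59} and Harremo\"es \cite{Har16}, among others. Lemma~\ref{lemmaChiSquare} is a particularly simple bound of this kind, and its proof uses the standard monotone density ratio criterion, as \cite{Har16} does. We are not aware of an earlier use of such a bound in place of the Berry-Ess\'een theorem in the converse part of \eqref{expansion}, with or without feedback.

\subsection{Paper Outline}
Section~\ref{secNotation} fixes the notation. Section~\ref{secModel} defines feedback codes and states the theorem. Section~\ref{secPrelim} proves the two lemmas, and Section~\ref{secProof} deduces the theorem from them.

\section{Notation}\label{secNotation}
We write $X^m$ for $(X_1,\ldots,X_m)$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm. The symbol $\eqd$ means equality in distribution, and $\mathbf{1}\{\cdot\}$ is an indicator. The standard Gaussian density is $\phi$, and $\mathcal{N}(\mu,\sigma^2)$ is the Gaussian distribution with mean $\mu$ and variance $\sigma^2$. A \emph{standard Gaussian vector} has independent $\mathcal{N}(0,1)$ entries. In dimension $d$, its squared norm has the distribution $\chi^2_d$, whose density is proportional to $x^{d/2-1}e^{-x/2}$ for $x>0$ and is zero elsewhere. All functions are Borel measurable. Logarithms are natural; multiplying \eqref{mainBound} by $\log_2 e$ gives the statement in bits found in \cite{FT14}.

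\section{The AWGN Channel with Feedback}\label{secModel}
\begin{Definition}\label{defCode}
An \emph{$(n,M,P,\varepsilon)$-feedback code} is given by encoders $\rho_k:\{1,\ldots,M\}\times\mathbb{R}^{k-1}\to\mathbb{R}$ for $1\le k\le n$ and a decoder $\psi:\mathbb{R}^n\to\{1,\ldots,M\}$ with the following property. Let the message $W$ be uniform on $\{1,\ldots,M\}$, let $Z^n$ be a standard Gaussian vector independent of $W$, and define recursively
\begin{equation}
X_k=\rho_k(W,Y^{k-1}),\qquad Y_k=X_k+Z_k. \label{channel}
\end{equation}
Then $\|X^n\|^2\le nP$ almost surely and $\Pr\{\psi(Y^n)\ne W\}\le\varepsilon$.
\end{Definition}
\medskip

Let $M^*_{\mathrm{fb}}(n,\varepsilon,P)$ be the largest $M$ for which such a code exists. The result to be proved is \cite[Theorem~1]{FT14}, which we state with an explicit constant.
\medskip
\begin{Theorem}\label{thmMain}
For every $P>0$, $\varepsilon\in(0,1)$ and $n\ge1$,
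\begin{equation}
\log M^*_{\mathrm{fb}}(n,\varepsilon,P)\le n\CP+\sqrt{n\VP}\,\Phi^{-1}(\varepsilon)+\frac12\log n+\kappa, \label{mainBound}
\end{equation}
where
\begin{equation}
\kappa\triangleq 3\CP+\sqrt{\VP}-\log\phi\big(|\Phi^{-1}(\varepsilon)|+1\big). \label{defKappa}
\end{equation}
\end{Theorem}
\medskip

Codes without feedback are a special case of Definition~\ref{defCode}. Hence \eqref{expansion} shows that \eqref{mainBound} is tight up to the value of $\kappa$.

\section{Preliminaries for the Proof of Theorem~\ref{thmMain}}\label{secPrelim}
\subsection{Spherical Symmetry with Feedback}
The first lemma lets us replace an adaptively chosen input of fixed energy by a constant input along the last axis.
\medskip
\begin{Lemma}\label{lemmaSymmetry}
Let $Z^m$ be a standard Gaussian vector, and let $X_k$ be a function of $Z^{k-1}$ for each $1\le k\le m$, so that $X_1$ is a constant. If $\|X^m\|=r$ almost surely for a constant $r\ge0$, then
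\begin{equation}
\big(\langle X^m,Z^m\rangle,\ \|Z^m\|^2\big)\eqd\big(rZ_m,\ \|Z^m\|^2\big). \label{symmetry}
\end{equation}
\end{Lemma}
\begin{IEEEproof}
If $X^m$ is a constant vector, some orthogonal map takes it to $(0,\ldots,0,r)$. This map preserves inner products, norms and the distribution of $Z^m$, so \eqref{symmetry} holds. In particular, the lemma is true for $m=1$.

We proceed by induction on $m$. For $m\ge2$, both $X_1$ and $s\triangleq\sqrt{r^2-X_1^2}$ are constants. For almost every $z_1$, conditionally on $Z_1=z_1$, the vectors $(X_2,\ldots,X_m)$ and $(Z_2,\ldots,Z_m)$ satisfy the hypotheses of the lemma with $s$ in place of $r$. Under this conditioning, the induction hypothesis gives
\[
\Bigg(\sum_{k=2}^m X_kZ_k,\ \sum_{k=2}^m Z_k^2\Bigg)\eqd\Bigg(sZ_m,\ \sum_{k=2}^m Z_k^2\Bigg).
\]
Adding $(X_1z_1,z_1^2)$ to both sides and averaging over $z_1$, we get
\[
\big(\langle X^m,Z^m\rangle,\ \|Z^m\|^2\big)\eqd\big(X_1Z_1+sZ_m,\ \|Z^m\|^2\big).
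\]
The right side is the pair associated with the constant vector $(X_1,0,\ldots,0,s)$, which has norm $r$. The constant case now yields \eqref{symmetry}.
\end{IEEEproof}

\subsection{A Gaussian Bound on the Chi-Square Distribution}
The distribution $\chi^2_n$ is only approximately $\mathcal{N}(n,2n)$. Two more degrees of freedom turn the approximation into an inequality.
\medskip
\begin{Lemma}\label{lemmaChiSquare}
Let $n\ge1$, $S\sim\chi^2_{n+2}$ and $G\sim\mathcal{N}(n,2n)$. Then $\Pr\{S\ge u\}\ge\Pr\{G\ge u\}$ for all $u\in\mathbb{R}$.
\end{Lemma}
\begin{IEEEproof}
Let $f$ and $g$ be the densities of $S$ and $G$. For $x>0$,
\[
\frac{\mathrm{d}}{\mathrm{d}x}\log\frac{f(x)}{g(x)}
=\frac{n}{2x}-\frac12+\frac{x-n}{2n}
=\frac{(x-n)^2}{2nx}\ge0.
\]
Since $f$ vanishes on $(-\infty,0]$, the ratio $f/g$ is nondecreasing on $\mathbb{R}$. If $f(u)\ge g(u)$, then $f\ge g$ on $[u,\infty)$, and integrating over this interval proves the claim. Otherwise $f\le g$ on $(-\infty,u)$, so $\Pr\{S<u\}\le\Pr\{G<u\}$, which is again the claim.
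\end{IEEEproof}

\section{Proof of Theorem~\ref{thmMain}}\label{secProof}
\subsection{Bounding the Code Size in Terms of the Information Density}
Take any $(n,M,P,\varepsilon)$-feedback code and put $m\triangleq n+3$. Use the channel three more times, with inputs
\[
X_{n+1}=X_{n+2}=0,\qquad X_{n+3}=\sqrt{\max\{nP-\|X^n\|^2,\,0\}}.
\]
These inputs are functions of $(W,Y^{n-1})$, so \eqref{channel} now holds for all $k\le m$ with suitable encoders $\rho_k$. The decoder ignores the new outputs, and
\begin{equation}
\|X^m\|^2=nP\quad\text{almost surely}. \label{equalEnergy}
\end{equation}

Given $W=w$, the output $Y^m$ has density $p_w(y^m)\triangleq\prod_{k=1}^m\phi\big(y_k-\rho_k(w,y^{k-1})\big)$. Let $q$ be the joint density of $m$ independent $\mathcal{N}(0,1+P)$ variables, and define the \emph{information density}
\[
L\triangleq\log\frac{p_W(Y^m)}{q(Y^m)}.
\]
The decoding regions $\mathcal{D}_w\triangleq\{y^m:\psi(y^n)=w\}$ partition $\mathbb{R}^m$. Splitting according to whether the decoder errs, we obtain for every $\gamma\in\mathbb{R}$
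\begin{equation}
\Pr\{L\le\gamma\}
\le\varepsilon+\frac1M\sum_{w=1}^M\int_{\mathcal{D}_w}p_w\,\mathbf{1}\{p_w\le e^\gamma q\}\,\mathrm{d}y^m
\le\varepsilon+\frac{e^\gamma}{M}. \label{spectrumBound}
\end{equation}

\subsection{Dominating the Information Density by a Gaussian Variable}
From the two densities and \eqref{equalEnergy}, almost surely
\[
L-m\CP=\frac{\|X^m+Z^m\|^2}{2(1+P)}-\frac{\|Z^m\|^2}{2}
=\frac{2\langle X^m,Z^m\rangle+P(n-\|Z^m\|^2)}{2(1+P)}.
\]
Let $S\triangleq\sum_{k=1}^{n+2}Z_k^2\sim\chi^2_{n+2}$, and let $G\sim\mathcal{N}(n,2n)$ be independent of $Z_m$. For every $t\in\mathbb{R}$,
\begin{align}
\Pr\{L\le m\CP+t\}
&\stackrel{\text{(a)}}{=}\Pr\left\{\frac{2\sqrt{nP}\,Z_m+P(n-\|Z^m\|^2)}{2(1+P)}\le t\right\}\notag\\
&\stackrel{\text{(b)}}{\ge}\Pr\left\{\frac{2\sqrt{nP}\,Z_m+P(n-S)}{2(1+P)}\le t\right\}\notag\\
&\stackrel{\text{(c)}}{\ge}\Pr\left\{\frac{2\sqrt{nP}\,Z_m+P(n-G)}{2(1+P)}\le t\right\}\notag\\
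&\stackrel{\text{(d)}}{=}\Phi\left(\frac{t}{\sqrt{n\VP}}\right), \label{domination}
\end{align}
where
\begin{enumerate}
\item[(a)] is Lemma~\ref{lemmaSymmetry} with $r=\sqrt{nP}$, applied conditionally on each message. Indeed, given $W=w$, the vector $Z^m$ is standard Gaussian, the recursion \eqref{channel} makes $X_k$ a function of $Z^{k-1}$, and \eqref{equalEnergy} still holds.
\item[(b)] holds because $\|Z^m\|^2=S+Z_m^2\ge S$.
\item[(c)] is Lemma~\ref{lemmaChiSquare}, applied conditionally on $Z_m$. Each of $S$ and $G$ is independent of $Z_m$, and the two events are $\{S\ge u\}$ and $\{G\ge u\}$ for the same $u$, which depends on $Z_m$.
\item[(d)] holds because the fraction in the third line is Gaussian with mean zero and variance
\[
\frac{4nP+2nP^2}{4(1+P)^2}=n\VP.
\]
\end{enumerate}

\subsection{Choosing the Threshold}
Let $a\triangleq\Phi^{-1}(\varepsilon)$ and $\gamma\triangleq m\CP+\sqrt{n\VP}\,\big(a+1/\sqrt{n}\big)$. Then \eqref{spectrumBound} and \eqref{domination} give
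\[
\frac{e^\gamma}{M}\ge\Phi\Big(a+\frac{1}{\sqrt n}\Big)-\Phi(a)\ge\frac{\phi(|a|+1)}{\sqrt n},
\]
where the last step uses $\phi\ge\phi(|a|+1)$ on $[a,a+1]$. Taking logarithms,
\[
\log M\le(n+3)\CP+\sqrt{n\VP}\,a+\sqrt{\VP}+\frac12\log n-\log\phi(|a|+1).
\]
The code was arbitrary, so this proves \eqref{mainBound} with the constant \eqref{defKappa}. \hfill$\blacksquare$

\end{document}
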